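\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\Tor}{\mathrm{Tort}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title{On free Tortkara algebras, symmetrized Gelfand-Dorfman-Novikov algebras and a PBW theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} In 2007, A.S. Dzhumadil'daev found an identity of degree four, the Tortkara identity, satisfied by the commutator of every Zinbiel algebra. We prove that in characteristic zero it implies all other identities of this commutator. Thus a free Tortkara algebra embeds into a free Zinbiel algebra, and there are no special identities. We show that the right-normed words form a linear basis of a free Tortkara algebra, which proves a conjecture of Diehl, Lyons, Prei{\ss} and Reizenstein on iterated areas. We also obtain a PBW type presentation of the shuffle algebra. Finally, we prove that all identities of the anticommutator of Gelfand-Dorfman-Novikov algebras follow from those of degree at most seven.

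\medskip
\noindent{\bf Key words:} Tortkara algebra; Zinbiel algebra; special identity; Gelfand-Dorfman-Novikov algebra; Poincar\'e-Birkhoff-Witt theorem.

\medskip
\noindent{\bf AMS} Mathematics Subject Classification (2020): 17A30, 17A50, 17D25.

\section{Introduction}

A commutative associative algebra with a derivation carries the product $a\circ b=ab'$. As S.I. Gelfand observed (see \cite{GD}), this product satisfies
\begin{equation}\label{gdn}
\begin{aligned}
a\circ(b\circ c)-(a\circ b)\circ c&=b\circ(a\circ c)-(b\circ a)\circ c,\\
(a\circ b)\circ c&=(a\circ c)\circ b .
\end{aligned}
\end{equation}
Algebras with these identities are called Novikov, or Gelfand-Dorfman-Novikov (GDN), algebras. A.S. Dzhumadil'daev and C. L\"ofwall \cite{DL} realized free GDN algebras by differential polynomials. L.A. Bokut, Y. Chen and Z. Zhang \cite{BCZ1,BCZ2} developed this into a method for constructing linear bases and proving embedding theorems.

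Integration in place of differentiation gives the product $a\succ b=\int a\,db$. It satisfies
$$
a\succ(b\succ c)=(a\succ b+b\succ a)\succ c,
$$
the defining identity of Zinbiel (dual Leibniz) algebras \cite{Loday}. The commutator $[a,b]=a\succ b-b\succ a$ is twice the signed area swept out by the plane curve $(a,b)$. Dzhumadil'daev \cite{Dzh07} proved that in every Zinbiel algebra
\begin{equation}\label{tortkara}
[[a,b],[c,b]]=[J(a,b,c),b],
\end{equation}
where $J(a,b,c)=[[a,b],c]+[[b,c],a]+[[c,a],b]$. An anticommutative algebra satisfying \eqref{tortkara} is called a \emph{Tortkara algebra}. It is \emph{special} if it embeds into the commutator algebra of a Zinbiel algebra. A \emph{special identity} is one that holds in all special Tortkara algebras but not in all Tortkara algebras.

The question whether special identities exist is the analogue of the question that Glennie's identity answers for Jordan algebras; see \cite{Dzh07,Bremner,DIM}. P.S. Kolesnikov \cite{Kol} showed that not every Tortkara algebra is special. Dzhumadil'daev, N.A. Ismailov and F.A. Mashurov \cite{DIM} described the free special Tortkara algebra and proved that there are no special identities in two variables. Computer calculations found none in small degrees.

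The same algebras occur in the theory of path signatures \cite{DLPR,SDLPR}. J. Diehl, T. Lyons, R. Prei{\ss} and J. Reizenstein \cite{DLPR} proved that iterated areas generate the shuffle algebra. They conjectured that the areas bracketed from one side already form a basis of the span of all iterated areas, which was known for two letters. As far as we know, both this conjecture and the question on special identities have remained open. We settle both in characteristic zero.

There is a parallel question for the anticommutator $a\bullet b=a\circ b+b\circ a$ of GDN algebras. Dzhumadil'daev \cite{Dzh02,Dzh05} found two identities for it, of degrees four and five, and these are known to imply all its identities of degree at most seven. Recently Dzhumadil'daev and Ismailov \cite{DI} described the subalgebra generated by the free generators under $\bullet$. We prove that no new identities appear in higher degrees.

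Our approach resembles that of \cite{BCZ2}. There the words of a free GDN-Poisson algebra are filtered by their root number, so that their leaves can be interchanged modulo the next layer of the filtration. The resulting spanning set is then compared with a commutative model. We filter words by the depth of one marked leaf. The branches along the path to this leaf can again be interchanged, except for the outermost one. The new step is to determine the relations of the commutative algebra that these branches generate, and to bound its size and that of the free algebra in one induction.

In section 2 we construct a linear basis of a free Tortkara algebra. In section 3 we deduce the absence of special identities, prove a Poincar\'e-Birkhoff-Witt (PBW) type theorem, and show that special identities do exist in every positive characteristic. Section 4 treats the anticommutator of GDN algebras.

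Except in Example \ref{charp}, the ground field $k$ has characteristic zero.

\section{Free Tortkara algebras}

Let $X$ be a well-ordered set, $V=kX$, and let $\Tor(X)$ be the free Tortkara algebra generated by $X$.

\begin{definition}
A \emph{normal word} over $X$ is either a letter or a right-normed word
$$
[a_n,[a_{n-1},\dots,[a_2,a_1]\dots]],\qquad n\geq2,\quad a_i\in X,\quad a_2>a_1 .
$$
\end{definition}

We first prove that the normal words are linearly independent in a free Zinbiel algebra. Then we bound the dimensions of the multilinear components of $\Tor(X)$ from above.

Let $A=k\langle X\rangle$, and let $A_+$ be the span of the nonempty words. Juxtaposition in $A$ denotes concatenation, and $\sh$ denotes the shuffle product. For $a\in X$ define $\partial_a1=0$ and $\partial_a(wb)=\delta_{ab}w$, where $w$ is a word and $b\in X$. Extend this linearly to $\partial_v$ for $v\in V$. Each $\partial_v$ is a derivation of $(A,\sh)$, and an element $f\in A_+$ is determined by all the $\partial_vf$.

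The free Zinbiel algebra on $X$ is $A_+$ with the product defined by $\partial_v(f\succ g)=f\sh\partial_vg$, see \cite{Loday}. We have $f\sh g=f\succ g+g\succ f$, and $f\succ a=fa$ for $a\in X$. It follows that
\begin{equation}\label{dbr}
\partial_v[f,g]=f\sh\partial_vg-g\sh\partial_vf,\qquad
\partial_v^2[f,g]=f\sh\partial_v^2g-g\sh\partial_v^2f .
\end{equation}
Hence
$$
H=\{f\in A_+\mid \partial_v^2f=0\ \text{for all }v\in V\}
$$
is closed under the commutator. Its component $H_1$ is $V$. For $n\geq2$, the component $H_n$ has a basis consisting of the elements $w(ab-ba)$, where $w$ is a word of length $n-2$ and $a>b$. Let
$$
\varphi:\Tor(X)\longrightarrow H
$$
be the homomorphism that is the identity on $X$.

In the next two lemmas $X$ is finite. Let $d_a$ be the derivation of the associative algebra $A$ with $d_a(b)=\delta_{ab}$ for $b\in X$, and put
$$
\Theta(w)=\sum_{a\in X}d_a(w)\,a .
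$$
This is the transpose of the top-to-random shuffle operator \cite{DFP}.

Write $\ad_x(w)=xw-wx$. Let $\mathcal L'\subseteq A$ be the span of the homogeneous Lie polynomials of degree at least two. Let $\Sigma$ be the span of all powers $x^i$ with $x\in V$ and $i\geq0$. The commutator ideal of $A$ is $C=\mathcal L'A$, and
$$
C^m=(\mathcal L')^mA,\qquad A=\Sigma+C .
$$
Since $d_a(\mathcal L')=0$, we have
\begin{equation}\label{theta}
\Theta(\ell w)=\ell\,\Theta(w)\quad(\ell\in\mathcal L'),\qquad \Theta(x^i)=i\,x^i\quad(x\in V).
\end{equation}

\begin{lemma}\label{functional}
Let $G$ be a linear functional on $A$ that vanishes outside degree $n$. Suppose that
\begin{enumerate}
\item[(i)] $G(\Theta w)=2G(w)$ for all $w\in A$;
\item[(ii)] $G(wv^2a)=0$ for all $w\in A$ and $v,a\in V$.
\end{enumerate}
Then $G(C)=0$. If $n\neq2$, then $G=0$.
\end{lemma}

\begin{proof}
By (i) and \eqref{theta}, $G(x^i)=0$ and $G(\ell x^i)=0$ whenever $i\neq2$, $x\in V$, $\ell\in\mathcal L'$. So the second assertion follows from the first.

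\emph{Step 1. Assume in addition that $G(C^2)=0$.} Since $C=\mathcal L'\Sigma+C^2$, it is enough to prove that $G(\ell x^2)=0$ for $\ell\in\mathcal L'$ of degree $n-2$. We may assume that $j=n-3\geq1$, so that $G(\Sigma)=0$. For $x,a,y,z\in V$ put
\begin{gather*}
\alpha(x;a;y,z)=\tfrac12\,G\bigl(\ad_x^j(a)\,(yz+zy)\bigr),\\
\beta(x;a)=\alpha(x;a;x,x),\qquad \gamma(x;a;z)=\alpha(x;a;x,z).
\end{gather*}
These functions are homogeneous in $x$ of degrees $j$, $j+2$ and $j+1$, respectively. They are linear in the other arguments and vanish when $a=x$.

Let $D_v$ be the derivative with respect to $x$ in the direction $v$, all other arguments being fixed. We compute in formal power series. The standard formulas
$$
e^xa=\sum_{i\geq0}\frac{\ad_x^i(a)}{i!}\,e^x,\qquad
D_ae^x=\sum_{i\geq0}\frac{\ad_x^i(a)}{(i+1)!}\,e^x
$$
give
$$
e^xa=D_ae^x+\nu_ae^x,\qquad\text{where}\quad \nu_a=\sum_{i\geq1}\frac{i}{(i+1)!}\,\ad_x^i(a).
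$$
The components of $\nu_a$ and of its derivatives lie in $\mathcal L'$. Those of $e^x$ and of its derivatives lie in $\Sigma$. Right multiplication by $v$ or $a$ commutes with $D_v$. Therefore, modulo $C^2$,
\begin{align*}
e^xv^2&\equiv D_v^2e^x+(D_v\nu_v)e^x+2\nu_vD_ve^x,\\
e^xv^2a&\equiv D_v^2D_ae^x+D_v^2(\nu_ae^x)+(D_v\nu_v)D_ae^x+2\nu_vD_vD_ae^x .
\end{align*}
Apply $G$ to the second line. The left side and the first term on the right give zero. In the remaining terms, only the summand $x^2/2$ of $e^x$ and the summand $i=j$ of $\nu$ contribute. Note that $D_v\gamma(x;v;a)=(D_v\alpha)(x;v;x,a)+\alpha(x;v;v,a)$, where $D_v\alpha$ is the derivative in the first argument only. After dividing by $j/(j+1)!$ we obtain
\begin{equation}\label{E}
\tfrac12D_v^2\beta(x;a)+D_v\gamma(x;v;a)+\alpha(x;v;v,a)=0 .
\end{equation}

Put $v=x$ in \eqref{E}. By Euler's formula we get $\frac12(j+2)(j+1)\beta=0$, so $\beta=0$. Polarizing the rest of \eqref{E} in $v$ gives
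$$
D_v\gamma(x;w;a)+D_w\gamma(x;v;a)+\alpha(x;v;w,a)+\alpha(x;w;v,a)=0 .
$$
Now put $w=x$. Differentiating $\gamma(x;x;a)=0$ shows that the first term becomes $-\gamma(x;v;a)$. The other three become $(j+1)\gamma(x;v;a)$, $\gamma(x;v;a)$ and $0$. Hence $\gamma=0$, and \eqref{E} reduces to $\alpha(x;v;v,a)=0$. Thus $\alpha$ is skew-symmetric in its second and third arguments and symmetric in its third and fourth. This forces $\alpha=0$.

It remains to check that the elements $\ad_x^j(a)$ span the component of degree $j+1$ of $\mathcal L'$ modulo $C^2$. The operators $\ad_x$, $x\in V$, commute on $\mathcal L'$ modulo $C^2$. So that component is spanned modulo $C^2$ by the elements $\ad_x^{j-1}(bc-cb)$ with $x,b,c\in V$. By the Jacobi identity,
$$
D_b\bigl(\ad_x^j(c)\bigr)-D_c\bigl(\ad_x^j(b)\bigr)\equiv(j+1)\,\ad_x^{j-1}(bc-cb)\pmod{C^2}.
$$
This completes Step 1.

\emph{Step 2. The general case.} We have $G(C^m)=0$ when $2m>n$. Suppose that $G(C^{m+1})=0$ for some $m\geq1$, and let $u\in(\mathcal L')^{m-1}$ be homogeneous. The functional $w\mapsto G(uw)$ is concentrated in one degree and vanishes on $C^2$. It satisfies (ii), and it satisfies (i) by \eqref{theta}. By Step 1 it vanishes on $C$. Hence $G(C^m)=0$, and descending induction gives $G(C)=0$.
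\end{proof}

\begin{lemma}\label{independent}
The images under $\varphi$ of the normal words form a linear basis of $H$.
\end{lemma}

\begin{proof}
The statement is clear in degrees one and two. For $n\geq3$ it suffices to show that the map $V\otimes H_{n-1}\to H_n$, $a\otimes g\mapsto[a,g]$, is bijective. The two spaces have the same dimension, so we prove injectivity.

Suppose that $\sum_{a\in X}[a,g_a]=0$ with $g_a\in H_{n-1}$, and put $F=\sum_ag_aa$. Since $[a,g]=a\sh g-2ga$, we have $\sum_aa\sh g_a=2F$. Let $\langle\ ,\ \rangle$ be the bilinear form on $A$ for which the words are orthonormal, and put $G=\langle F,\cdot\,\rangle$. As $\langle a\sh g,w\rangle=\langle g,d_aw\rangle$, we get
$$
2G(w)=\sum_a\langle g_a,d_aw\rangle=G(\Theta w).
$$
Moreover, $G(wv^2a)=\langle\partial_v^2g_a,w\rangle=0$ for $a\in X$. By Lemma \ref{functional}, $F=0$, and so every $g_a$ is zero.
\end{proof}

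The lemma extends at once to infinite $X$. In particular $\varphi$ is surjective, a fact first proved in \cite{DIM}.

We turn to the upper bound.

\begin{definition}
Let $T$ be a Tortkara algebra and $S(T)$ the symmetric algebra of the vector space $T$, with product denoted by a dot. For $a,b,c,d\in T$ put
\begin{align*}
\rho(a,b,c)&=a\cdot[b,c]+b\cdot[c,a]+c\cdot[a,b],\\
\sigma(a,b,c,d)&=a\cdot J(b,c,d)+b\cdot J(c,a,d)+c\cdot J(a,b,d)-d\cdot J(a,b,c).
\end{align*}
Let $Q(T)=\bigoplus_{r\geq0}Q_r(T)$ be the quotient of $S(T)$ by the ideal generated by all these elements. Thus $Q_0(T)=k$ and $Q_1(T)=T$.
\end{definition}

Fix a letter $y\notin X$. Until the end of this section let $T=\Tor(X\cup\{y\})$ and $T_0=\Tor(X)\subseteq T$. Write $L_az=[a,z]$. Let $U$ be the unital algebra of operators on $T$ generated by the $L_a$ with $a\in T_0$. Let $U_m$ be the span of the products of at most $m$ of these operators. The elements of $T$ that are linear in $y$ form the space $Uy$.

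By anticommutativity,
\begin{equation}\label{Jop}
J(a,b,z)=(L_{[a,b]}-L_aL_b+L_bL_a)z .
\end{equation}
The linearization of \eqref{tortkara} can be written as
$$
[[a,c],[b,z]]+[[a,z],[b,c]]=[J(a,c,b),z]+[J(a,z,b),c].
$$
Combining it with \eqref{Jop}, we obtain
\begin{equation}\label{swap}
L_c(L_aL_b-L_bL_a)=L_cL_{[a,b]}+L_{[c,a]}L_b-L_{[c,b]}L_a-L_{J(c,a,b)} .
\end{equation}
So in a product of $m$ operators $L_a$, all factors except the first can be permuted modulo $U_{m-1}$.

We handle alternating sums by the usual device of one odd variable. Let $\Gamma$ be the Grassmann algebra on $\xi_1,\dots,\xi_4$. Tensor all spaces with $\Gamma$, and extend each multilinear operation $\mu$ (including $J$) by
$$
\mu(b_1\otimes\eta_1,\dots,b_m\otimes\eta_m)=\mu(b_1,\dots,b_m)\otimes\eta_1\cdots\eta_m .
$$
A multilinear identity remains valid for homogeneous elements, provided each term is multiplied by the sign with which it permutes the odd arguments. Given $a_1,\dots,a_4\in T_0$, put
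$$
e_1=\sum_ia_i\otimes\xi_i,\qquad e_2=[e_1,e_1],\qquad e_3=[e_2,e_1],\qquad E_i=L_{e_i}.
$$
Then $e_1$ and $e_3$ are odd, $e_2$ is even, $[e_1,e_2]=-e_3$, and $J(e_1,e_1,e_1)=3e_3$. In $S(T)\otimes\Gamma$,
\begin{equation}\label{coef}
\begin{aligned}
&\text{the coefficient of }\xi_1\xi_2\xi_3\text{ in }e_1\cdot e_2\text{ is }2\rho(a_1,a_2,a_3),\\
&\text{the coefficient of }\xi_1\xi_2\xi_3\xi_4\text{ in }e_1\cdot e_3\text{ is }2\sigma(a_1,a_2,a_3,a_4).
\end{aligned}
\end{equation}

For $c\in T_0\otimes\Gamma$, take $(a,b)=(e_1,e_1)$ and $(a,b)=(e_1,e_2)$ in \eqref{swap}. This gives
\begin{align}
2L_cE_1^2&=L_cE_2+2L_{[c,e_1]}E_1-L_{J(c,e_1,e_1)},\label{A}\\
L_c(E_1E_2-E_2E_1)&=-L_cE_3+L_{[c,e_1]}E_2-L_{[c,e_2]}E_1-L_{J(c,e_1,e_2)}.\label{B}
\end{align}
The case $c=e_1$ of \eqref{A} is
\begin{equation}\label{cube}
2E_1^3=E_1E_2+2E_2E_1-3E_3 .
\end{equation}

\begin{lemma}\label{operators}
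For $m\geq1$, the rule $c\otimes b_1\cdots b_{m-1}\mapsto L_cL_{b_1}\cdots L_{b_{m-1}}$ defines a surjective linear map
$$
T_0\otimes Q_{m-1}(T_0)\longrightarrow U_m/U_{m-1}.
$$
\end{lemma}

\begin{proof}
By \eqref{swap}, the rule defines a surjective map on $T_0\otimes S^{m-1}(T_0)$. Write $\equiv$ for congruence modulo $U_2\otimes\Gamma$. We claim that, for all $c\in T_0\otimes\Gamma$,
\begin{equation}\label{two}
L_cE_1E_2\equiv0,\qquad L_cE_1E_3\equiv0 .
\end{equation}
Multiplying \eqref{two} on the right by $m-3$ operators $L_b$ and using \eqref{coef}, we see that the map kills all multiples of $\rho$ and $\sigma$. So the claim implies the lemma.

By \eqref{swap}, for all $c$,
$$
L_cE_1^2\equiv0,\qquad L_cE_2E_1\equiv L_cE_1E_2,\qquad L_cE_3E_1\equiv-L_cE_1E_3 .
$$
Multiplying \eqref{cube} on the left by $L_c$ gives $2L_cE_1^3\equiv3L_cE_1E_2$. Multiplying \eqref{A} on the right by $E_1$ gives $2L_cE_1^3\equiv L_cE_1E_2$. This proves the first congruence in \eqref{two}.

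Since $E_1$ commutes with $E_1^3$, formula \eqref{cube} implies
$$
E_1^2E_2+(E_1E_2-E_2E_1)E_1-E_2E_1^2=3(E_1E_3-E_3E_1).
$$
Multiply this equality on the left by $L_c$. The right side becomes congruent to $6L_cE_1E_3$. For the three terms on the left we use \eqref{A}, then \eqref{B}, then \eqref{A} with $e_2$ in place of $c$. Together with the first congruence in \eqref{two}, these give
\begin{align*}
L_cE_1^2E_2&\equiv\tfrac12L_cE_2^2+L_{[c,e_1]}E_1E_2\equiv\tfrac12L_cE_2^2,\\
L_c(E_1E_2-E_2E_1)E_1&\equiv-L_cE_3E_1+L_{[c,e_1]}E_2E_1-L_{[c,e_2]}E_1^2\equiv L_cE_1E_3,\\
L_cE_2E_1^2&\equiv\tfrac12L_cE_2^2+L_cE_3E_1\equiv\tfrac12L_cE_2^2-L_cE_1E_3 .
\end{align*}
Thus the left side is congruent to $2L_cE_1E_3$. Hence $4L_cE_1E_3\equiv0$.
\end{proof}

\begin{lemma}\label{Qrel}
For $a,b\in T_0$ and $z\in T$, the following equalities hold in $Q_2(T)$, the last two after tensoring with $\Gamma$:
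\begin{gather}
a\cdot L_bz-b\cdot L_az=-[a,b]\cdot z,\label{Q1}\\
e_1\cdot E_2z=e_3\cdot z,\qquad 2\,e_1\cdot E_3z=-[e_1,e_3]\cdot z .\label{Q2}
\end{gather}
\end{lemma}

\begin{proof}
Formula \eqref{Q1} is the relation $\rho(a,b,z)=0$. For $a,b,c\in T_0$ put
\begin{gather*}
P_0=J(a,b,c)\cdot z,\qquad P_1=\sum a\cdot L_{[b,c]}z,\\
P_2=\sum[a,b]\cdot L_cz,\qquad P_3=\sum a\cdot(L_bL_c-L_cL_b)z,
\end{gather*}
where the sums are over the cyclic permutations of $a,b,c$. The relations
$$
\sum\rho(a,b,L_cz)=0,\qquad\sum\rho(a,[b,c],z)=0,\qquad\sigma(a,b,c,z)=0
$$
become, in view of \eqref{Jop},
$$
P_3+P_2=0,\qquad P_1-P_2-P_0=0,\qquad P_1-P_3-P_0=0 .
$$
Hence $P_2=P_3=0$ and $P_1=P_0$.

Now let $z\in T\otimes\Gamma$. Substitute $(e_1,e_1,e_1)$ for $(a,b,c)$ in $P_1=P_0$ and in $P_3=0$, and $(e_2,e_1,e_1)$ in $P_2=0$. We get
$$
e_1\cdot E_2z=e_3\cdot z,\qquad e_1\cdot E_1^2z=0,\qquad e_2\cdot E_2z=-2\,e_3\cdot E_1z .
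$$
The first of these is the first equality in \eqref{Q2}. Next substitute $(e_1,e_1)$ and $(e_1,e_3)$ for $(a,b)$ in \eqref{Q1}:
$$
2\,e_1\cdot E_1z=-e_2\cdot z,\qquad e_1\cdot E_3z+e_3\cdot E_1z=-[e_1,e_3]\cdot z .
$$
Using \eqref{cube} and the equalities above, we find
\begin{align*}
0=2\,e_1\cdot E_1^2(E_1z)&=e_1\cdot E_1(E_2z)+2\,e_1\cdot E_2(E_1z)-3\,e_1\cdot E_3z\\
&=-\tfrac12\,e_2\cdot E_2z+2\,e_3\cdot E_1z-3\,e_1\cdot E_3z\\
&=3\,e_3\cdot E_1z-3\,e_1\cdot E_3z .
\end{align*}
So $e_3\cdot E_1z=e_1\cdot E_3z$, and the second equality in \eqref{Q2} follows.
\end{proof}

For $r\geq1$ and $m\geq0$, let $M_{r,m}\subseteq Q_r(T)$ be the span of the elements $q\cdot uy$ with $q\in S^{r-1}(T_0)$ and $u\in U_m$. For fixed $r$ these spaces exhaust the part of $Q_r(T)$ that is linear in $y$.

\begin{lemma}\label{layers}
There are surjective linear maps
$$
Q_{r-1}(T_0)\longrightarrow M_{r,0},\qquad
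Q_r(T_0)\otimes Q_{m-1}(T_0)\longrightarrow M_{r,m}/M_{r,m-1}\quad(m\geq1)
$$
that preserve the multidegree in $X$.
\end{lemma}

\begin{proof}
The first map is $q\mapsto q\cdot y$. Let $m\geq1$. By Lemma \ref{operators}, the rule
$$
q\otimes c\otimes b_1\cdots b_{m-1}\longmapsto q\cdot L_cz,\qquad z=L_{b_1}\cdots L_{b_{m-1}}y,
$$
defines a surjection of $S^{r-1}(T_0)\otimes T_0\otimes Q_{m-1}(T_0)$ onto $M_{r,m}/M_{r,m-1}$. For $r=1$ this is the required map.

Let $r\geq2$, and note that $S^{r-1}(T_0)\cdot z\subseteq M_{r,m-1}$. By \eqref{Q1}, the element $c$ can be exchanged with any factor of $q$. So the map factors through $S^r(T_0)\otimes Q_{m-1}(T_0)$. By \eqref{Q2} and \eqref{coef}, it kills all multiples of $\rho$ and $\sigma$ in the first tensor factor.
\end{proof}

Let $t_n$ and $q_n$ be the dimensions of the multilinear components of degree $n$ in $\Tor(x_1,\dots,x_n)$ and in $Q(\Tor(x_1,\dots,x_n))$, respectively. Thus $q_0=t_1=1$.

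\begin{lemma}\label{count}
We have $q_n\leq n!$ for $n\geq0$, and $t_n\leq n!/2$ for $n\geq2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{layers} to the multilinear components in $x_1,\dots,x_n,y$. Summing over all $r\geq1$ and $m\geq0$, we obtain
$$
q_{n+1}\leq q_n+\sum_{i=1}^n\binom ni q_iq_{n-i}=\sum_{i=0}^n\binom ni q_iq_{n-i}.
$$
By induction, each of the $n+1$ terms of the last sum is at most $n!$. This proves the first bound. Taking only $r=1$, we obtain for $n\geq1$, again by induction,
$$
t_{n+1}\leq\sum_{i=1}^n\binom ni t_iq_{n-i}\leq n!+(n-1)\frac{n!}2=\frac{(n+1)!}2 .\qedhere
$$
\end{proof}

\begin{theorem}\label{basis}
The map $\varphi:\Tor(X)\to H$ is an isomorphism. The normal words over $X$ form a linear basis of the free Tortkara algebra $\Tor(X)$.
\end{theorem}

\begin{proof}
By Lemma \ref{independent}, $\varphi$ is surjective. For $n\geq2$, the multilinear component of $H$ in $n$ given letters has dimension $n!/2$. By Lemma \ref{count}, $\varphi$ is injective on all multilinear components, for every $X$.

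An element of $\ker\varphi$ is an identity of the commutator of Zinbiel algebras. So are the full linearizations of its multihomogeneous components, and these are therefore zero in the free Tortkara algebra. As $k$ has characteristic zero, the element itself is zero. The second assertion now follows from Lemma \ref{independent}.
\end{proof}

Up to sign, the normal words are the left-bracketed areas of \cite{DLPR}. So Theorem \ref{basis} proves the conjecture stated there.

\section{A Poincar\'e-Birkhoff-Witt theorem}

Theorem \ref{basis} answers the question on special identities.

\begin{corollary}\label{special}
Every free Tortkara algebra is special. Every identity of the commutator of Zinbiel algebras follows from anticommutativity and \eqref{tortkara}. Every Tortkara algebra is a homomorphic image of a special one.
\end{corollary}

The word ``free'' cannot be omitted from the first assertion, by \cite{Kol,DIM}.

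We now identify $\Tor(X)$ with $H$ and describe the whole shuffle algebra in terms of it. For $a,b,c\in A_+$, formula \eqref{dbr} shows that the cyclic sum $\sum c\sh\partial_v[a,b]$ is zero. Hence $\partial_v$ takes the same value $\sum[a,b]\sh\partial_vc$ on both sides of
\begin{equation}\label{areaJ}
a\sh[b,c]+b\sh[c,a]+c\sh[a,b]=J(a,b,c),
\end{equation}
and so this equality holds. It is the area-Jacobi identity of \cite{SDLPR}.

For a Tortkara algebra $T$, put
$$
P(T)=S(T)\big/\bigl(\rho(a,b,c)-J(a,b,c)\mid a,b,c\in T\bigr).
$$
Filter $P(T)$ by the number of factors from $T$.

\begin{theorem}\label{pbw}
For $T=\Tor(X)$, the inclusion $T\subseteq A$ induces an isomorphism of commutative algebras $P(T)\cong(A,\sh)$. Moreover, $\gr\,P(T)\cong Q(T)$.
\end{theorem}

\begin{proof}
By \eqref{areaJ} there is a homomorphism $P(T)\to(A,\sh)$. It is surjective by the main theorem of \cite{DLPR}. For completeness we give a short proof of this, for which we may assume $X$ finite. It suffices to show that $H+A_+\sh A_+=A_+$. Let $\ell$ be homogeneous of degree $n\geq2$ and orthogonal to both summands. By Ree's theorem, $\ell$ is a Lie polynomial \cite{Reu}. Since $\ell$ is orthogonal to $H_n$, it is a linear combination of elements $wv^2$ with $v\in V$. Right-normed Lie bracketing of words kills such elements. By the Dynkin-Specht-Wever theorem \cite{Reu}, it also sends $\ell$ to $n\ell$. So $\ell=0$.

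The relation $\rho=0$ holds in $\gr\,P(T)$. So does $\sigma=0$: we have $e_1\cdot e_2=e_3$ in $P(T)\otimes\Gamma$, and therefore $e_1\cdot e_3=e_1\cdot e_1\cdot e_2=0$. Thus $\gr\,P(T)$ is a quotient of $Q(T)$.

For the multilinear components of degree $n$, Lemma \ref{count} now gives
$$
n!\geq\dim Q(T)(n)\geq\dim P(T)(n)\geq\dim A(n)=n! .
$$
Both surjections are therefore bijective on multilinear components. They commute with linear substitutions of the generators, so by linearization they are bijective in all degrees.
\end{proof}

Thus all polynomial relations between iterated areas follow from anticommutativity, \eqref{tortkara} and \eqref{areaJ}. The next example shows that Corollary \ref{special} holds only in characteristic zero.

\begin{example}\label{charp}
Let $k$ have characteristic $p>0$. In the free Zinbiel algebra on $x,y$, put $z_i=x^{i-1}(xy-yx)$ for $i\geq1$. Then $\partial_yz_i=x^i$ and $\partial_xz_i=-x^{i-1}y$. The first formula in \eqref{dbr} gives $[x,z_i]=(i+1)z_{i+1}$. Hence $L_x^iy=i!\,z_i$, and the identity $L_x^py=0$ holds in every special Tortkara algebra.

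Consider the Lie algebra with basis $x,y_0,y_1,\dots$, where $[x,y_i]=y_{i+1}$ and $[y_i,y_j]=0$. It is metabelian, so both sides of \eqref{tortkara} vanish on it. But $L_x^py_0\neq0$. Thus $L_x^py=0$ is a special identity.
\end{example}

\section{Symmetrized GDN algebras}

Let $X$ be countably infinite and let $R=k\{X\}$ be the algebra of ordinary differential polynomials. Give $x^{(j)}$ the weight $1-j$ for $x\in X$, and let $R_m$ be the component of weight $m$. By \cite{DL}, the space $R_1$ with the product $p\circ q=pq'$ is the free GDN algebra on $X$. Its anticommutator is $p\bullet q=(pq)'$.

Let $K=\bigoplus_{m\geq0}K_m$ be the quotient of $S(R_1)$ by the relations
$$
p\cdot(q\circ s)=q\cdot(p\circ s),\qquad p,q,s\in R_1 .
$$
The following lemma adapts the induction in \cite[Lemma 3.2]{BCZ2}.

\begin{lemma}\label{Klemma}
For $m\geq1$, the multiplication map $K_m\to R_m$ is injective.
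\end{lemma}

\begin{proof}
Consider the elements $f\in R_0$ such that $(fp)\cdot q=p\cdot(fq)$ in $K$ for all $p,q\in R_1$. They form a unital subalgebra $B$, which contains $s'$ for every $s\in R_1$. Each monomial of weight zero is a product of blocks $x^{(j)}b_1\cdots b_{j-1}$ with $j\geq1$ and $x,b_i\in X$. We have $x'\in B$, and for $j\geq2$
$$
x^{(j)}b_1\cdots b_{j-1}=(x^{(j-1)}b_1\cdots b_{j-1})'-\sum_ib_i'\,x^{(j-1)}\prod_{l\neq i}b_l .
$$
By induction on $j$, every block lies in $B$. So $B=R_0$.

Every monomial of weight one contains an undifferentiated letter. Hence $K_m$ is spanned by the elements $(fb_1)\cdot b_2\cdots b_m$, where $f$ is a monomial of weight zero and $b_i\in X$. Such an element is symmetric in $b_1,\dots,b_m$. It also does not change when $b_1$ is exchanged with an undifferentiated letter of $f$. So it depends only on the monomial $fb_1\cdots b_m\in R_m$, and the lemma follows.
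\end{proof}

Let $\mathcal V$ be the variety of commutative algebras defined by all multilinear identities of $(R_1,\bullet)$ of degree at most seven. In this section $T$ is the free algebra of $\mathcal V$ on $X\cup\{y\}$, and $T_0$ is its subalgebra generated by $X$. Write $L_az=a\bullet z$, and let $U$ be the unital algebra of operators on $T$ generated by the $L_a$ with $a\in T_0$.

An \emph{operator expression} in $a_1,\dots,a_m$ is a linear combination of products of operators $L_w$, where the $w$ are $\bullet$-words and each product contains every $a_i$ exactly once. Applied to one more variable, it becomes a multilinear polynomial of degree $m+1$. So the definition of $\mathcal V$ gives the following rule.

\begin{quote}
$(*)$ An equality of operator expressions in at most six variables that holds in $(R_1,\bullet)$ also holds in $U$.
\end{quote}

In $(R_1,\bullet)$, multiplication by $p$ is the operator $\Lambda_p:z\mapsto(pz)'$. Direct calculation gives
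\begin{equation}\label{Lam}
\Lambda_p\Lambda_q-\Lambda_q\Lambda_p=\Lambda_{p\circ q-q\circ p},\qquad
\Lambda_p\Lambda_{q\circ s}-\Lambda_q\Lambda_{p\circ s}=\Lambda_{(p\circ q-q\circ p)\circ s}.
\end{equation}

For $a\in T_0$ define linear maps $r_a,l_a:U\to U$ by
$$
r_a(u)=\tfrac12\bigl(L_{u(a)}+uL_a-L_au\bigr),\qquad
l_a(u)=\tfrac12\bigl(L_{u(a)}-uL_a+L_au\bigr).
$$
They take operator expressions to operator expressions. Put $n_a=L_a$, and for a pair $(a,b)$ of elements of $T_0$ put
$$
n_{(a,b)}=r_b(L_a),\qquad r_{(a,b)}=r_br_a+l_ar_b-r_bl_a,\qquad l_{(a,b)}=r_bl_a .
$$
Below, $f,g,h$ denote elements or pairs of elements. Let $N\subseteq U$ be the span of all the $n_g$.

The same definitions can be made in $(R_1,\bullet)$. There, write $\hat g=a$ if $g=a$, and $\hat g=a\circ b$ if $g=(a,b)$. Then \eqref{Lam} and \eqref{gdn} give
\begin{equation}\label{model}
n_g=\Lambda_{\hat g},\qquad r_g(\Lambda_p)=\Lambda_{p\circ\hat g},\qquad l_g(\Lambda_p)=\Lambda_{\hat g\circ p}.
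\end{equation}

\begin{lemma}\label{Nlemma}
The rule $n_g\circ n_h=r_h(n_g)$ makes $N$ a GDN algebra, generated by the $L_x$ with $x\in X$. For $u,v,w\in N$,
\begin{equation}\label{Nrel}
uv-vu=u\circ v-v\circ u,\qquad u(v\circ w)-v(u\circ w)=(u\circ v-v\circ u)\circ w .
\end{equation}
\end{lemma}

\begin{proof}
The multilinear component of $R_1$ in three letters $a,b,c$ is spanned by the elements
$$
(a\bullet b)\circ c=a'bc'+ab'c',\qquad c\circ(a\bullet b)=a''bc+2a'b'c+ab''c
$$
and their cyclic permutations. Indeed, the three elements of the first kind span the monomials with two first derivatives, and the other three then give the remaining monomials. By \eqref{model} and $(*)$, the operators $r_a(n_{(b,c)})$ and $l_a(n_{(b,c)})$ lie in $N$. Also $r_a(n_b)=n_{(b,a)}$ and $l_a(n_b)=n_{(a,b)}$. Hence $N$ is stable under all $r_g$ and $l_g$.

By \eqref{model} and $(*)$, we have $r_h(n_g)=l_g(n_h)$. The left side shows that the proposed product respects linear relations among the $n_g$, and the right side shows the same for the $n_h$. So we obtain a well-defined bilinear product on $N$, with $u\circ n_h=r_h(u)$ and $n_g\circ u=l_g(u)$ for all $u\in N$.

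In particular,
$$
(n_f\circ n_g)\circ n_h=r_hr_g(n_f),\qquad n_f\circ(n_g\circ n_h)=l_fr_h(n_g).
$$
Thus the identities \eqref{gdn} and \eqref{Nrel}, evaluated at $n_f,n_g,n_h$, are equalities of operator expressions in at most six variables. They hold in $(R_1,\bullet)$ by \eqref{Lam} and \eqref{model}, and so they hold in $U$.

Finally, $L_{a\bullet b}=L_a\circ L_b+L_b\circ L_a$ and $n_{(a,b)}=L_a\circ L_b$. So the $L_x$ generate $N$.
\end{proof}

\begin{theorem}\label{tortken}
Every identity satisfied by the anticommutator of all GDN algebras follows from those of its identities that have degree at most seven.
\end{theorem}

\begin{proof}
Let $\phi:T\to(k\{X\cup\{y\}\},\bullet)$ be the homomorphism that fixes the generators. For $u\in U$ we have $\phi(uy)=\bar u(y)$ for a unique differential operator $\bar u$ with coefficients in $R$. The map $u\mapsto\bar u$ is an algebra homomorphism that sends $L_a$ to $\Lambda_{\phi(a)}$.

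Every multilinear element of $T$ that involves $y$ has the form $uy$. It is therefore enough to prove that $\bar u=0$ implies $u=0$.

By Lemma \ref{Nlemma} there is a surjective homomorphism of GDN algebras $\psi:R_1\to N$ with $\psi(x)=L_x$. By \eqref{model}, $\overline{\psi(p)}=\Lambda_p$ for all $p\in R_1$. Let $F_m\subseteq U$ be the span of the products of at most $m$ elements of $N$. By \eqref{Nrel}, the map $\psi$ induces surjections $K_m\to F_m/F_{m-1}$ for $m\geq1$.

The operator $\Lambda_{p_1}\cdots\Lambda_{p_m}$ has order at most $m$, and its coefficient of order $m$ is $p_1\cdots p_m$. Let $u\in F_m$ with $m\geq1$ and $\bar u=0$. Any representative of the class of $u$ in $K_m$ then has zero image in $R_m$. By Lemma \ref{Klemma} this representative is zero, so $u\in F_{m-1}$. By induction $u$ is a scalar, and hence $u=0$.
\end{proof}

To make the basis explicit, write $\bullet$ as juxtaposition and put $(a,b,c)=a(bc)-(ab)c$. Dzhumadil'daev \cite{Dzh02,Dzh05} showed that the anticommutator of every GDN algebra satisfies
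\begin{equation}\label{T1}
(ab)(cd)-(ad)(cb)=(a,b,c)d-(a,d,c)b
\end{equation}
and
\begin{equation}\label{T2}
\begin{aligned}
&(((aa)a)b)b+(((ab)b)a)a+2(((aa)b)b)a+2(((ab)a)a)b\\
&\qquad-3(((aa)b)a)b-3(((ab)a)b)a=0 .
\end{aligned}
\end{equation}
Moreover, each of its identities of degree at most seven follows from commutativity, \eqref{T1} and \eqref{T2}; see \cite[Introduction]{DI} for this statement. We quote this result in low degrees without reproving it, and use it only in the following corollary.

\begin{corollary}
Commutativity, \eqref{T1} and \eqref{T2} form a basis of the identities of the anticommutator of GDN algebras.
\end{corollary}

\end{document}
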